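# The Clark–Ocone formula beyond UMD spaces: a sharp type–cotype threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mayer-Wolf and Zakai stated a Clark–Ocone formula for Wiener functionals with values in an arbitrary Banach space. In an erratum they noted that its operator-valued integrand had not been shown to exist. Maas and van Neerven proved the formula in UMD spaces. We prove it under a weaker hypothesis, which holds in every UMD space and in every space of martingale type $p$ and martingale cotype $q$ with $1/p-1/q<1/2$. This includes all 2-smooth spaces. The threshold is exact: whenever $1/p-1/q\ge 1/2$ there is a counterexample. The original statement is also false in every space without nontrivial type.

## 1. Introduction

### 1.1. Setting

Let $(W,H,\mu)$ be an abstract Wiener space. Let $(\pi_t)_{0\le t\le1}$ be a continuous, strictly increasing resolution of the identity on $H$, and let $\mathcal F_t$ be the completion of $\sigma(\delta(\pi_th):h\in H)$. An $H$-valued variable $u$ is *adapted* if $(u,\pi_th)$ is $\mathcal F_t$-measurable for all $t$ and $h$. Write $\Pi$ for the orthogonal projection of $L^2(\mu;H)$ onto the adapted elements.

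We use the following scalar facts. Let $1<r<\infty$.

- Each $f\in L^r(\mu)$ equals $Ef+\delta(Rf)$ for a unique adapted $Rf\in L^r(\mu;H)$, and $R$ is bounded.
- The martingale $E[f|\mathcal F_t]$ is continuous, with quadratic variation $|\pi_tRf|_H^2$.
- If $f\in\mathbb D_{r,1}$, then $Rf=\Pi\nabla f$.

For $r=2$ see [UZ]. The other exponents follow from the scalar Burkholder–Davis–Gundy and Stein inequalities.

Let $Y$ be a real Banach space. As in [MZ], $L(H,Y)$ carries the operator norm, and $\mathbb D_{r,1}(Y)$ is the completion of the smooth cylindrical variables under the norm $\|v\|_{L^r(\mu;Y)}+\|\nabla v\|_{L^r(\mu;L(H,Y))}$.

A strongly measurable $K:W\to L(H,Y)$ **represents** $v\in L^r(\mu;Y)$ if
$$K^*y=R\langle v,y\rangle\quad\text{a.s., for each }y\in Y^*. \tag{1}$$
Such a $K$ is unique, by strong measurability and the separability of $H$. We denote it by $K_v$.

The divergence of [MZ] is defined by $E(K^*y,\nabla\Phi)=E[\Phi\langle\delta K,y\rangle]$ for smooth scalar $\Phi$ and $y\in Y^*$. So for $K\in L^r(\mu;L(H,Y))$, condition (1) says exactly that $K$ is weakly adapted (each $K^*y$ is adapted) and $v=Ev+\delta K$. For $v\in\mathbb D_{r,1}(Y)$, condition (1) reads $K^*y=\Pi((\nabla v)^*y)$. This is the definition of $K=\boldsymbol\Pi\nabla v$ in [MZ].

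The main theorem of that paper [MZ, Theorem 3.4] therefore asserts the following for every $Y$.

> **(CO)** For every $v\in\mathbb D_{2,1}(Y)$, the operator $\boldsymbol\Pi\nabla v$ exists in $L^2(\mu;L(H,Y))$, and it is the unique weakly adapted element of that space with $v=Ev+\delta(\boldsymbol\Pi\nabla v)$.

### 1.2. Previous results

The erratum to [MZ] records that the existence of $\boldsymbol\Pi\nabla v$ was not proved. It retains only a conditional statement and gives no counterexample.

Maas and van Neerven [MvN], building on [NVW], proved the formula for UMD spaces. Their representation holds for every $v\in L^r(\mu;Y)$, and their integrand is even $\gamma$-radonifying. Yaroslavtsev [Ya] proved that every UMD-valued local martingale has a bounded covariation form.

The adapted projection in [MvN] is constructed from Bourgain's vector-valued Stein inequality. Van Neerven [vN] recently showed that the implications UMD $\Rightarrow$ UMD$^+$ $\Rightarrow$ Stein are strict. For Banach function lattices, however, the Stein inequality is equivalent to UMD (see [vN, §2.2]). That construction therefore cannot reach the superreflexive non-UMD lattices of Bourgain [Bo] and Qiu [Qi].

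### 1.3. New results

A *difference sequence* is a finite sequence $(d_k)$ of bounded random variables with values in a finite-dimensional subspace of $Y$, such that $E[d_k|d_1,\dots,d_{k-1}]=0$ for all $k$. The space $Y$ has *martingale type* $p\in(1,2]$, respectively *martingale cotype* $q\in[2,\infty)$, if all difference sequences satisfy
$$E\Big\|\sum d_k\Big\|^p\le C\sum E\|d_k\|^p,\qquad\text{respectively}\qquad \sum E\|d_k\|^q\le C\,E\Big\|\sum d_k\Big\|^q .$$
By Pisier's theorem [Pi], superreflexivity is equivalent to having some martingale type $p>1$, and also to having some martingale cotype $q<\infty$.

**Definition.** Let $2\le s<\infty$. The space $Y$ has property $(U_s)$ if there is a constant $C_U$ such that
$$E\Big\|\sum\zeta_kd_k\Big\|\le C_U\Big\|\sum d_k\Big\|_{L^\infty}\Big(\sum E|\zeta_k|^s\Big)^{1/s}$$
whenever the $\zeta_k$ are bounded real random variables and both $(d_k)$ and $(\zeta_kd_k)$ are difference sequences.

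The two sequences need not be martingale differences for a common filtration.

**Theorem A.** *Suppose that $Y$ has $(U_s)$ for some $s>2$. This holds if $Y$ is UMD. It also holds if $Y$ has martingale type $p$ and martingale cotype $q$ with $1/p-1/q<1/2$.*

*Then, for $1<r<\infty$, every $v\in L^r(\mu;Y)$ has a representing operator $K_v$. It is almost surely compact, and*
$$v=Ev+\delta K_v,\qquad \|K_v\|_{L^r(\mu;L(H,Y))}\le C_{r,Y}\|v-Ev\|_{L^r(\mu;Y)}.$$
*If $v\in\mathbb D_{r,1}(Y)$, then $K_v=\boldsymbol\Pi\nabla v$. In particular, (CO) holds.*

Theorem A covers every space of martingale type 2, that is, every space with an equivalent 2-smooth norm.

For the conclusion of Theorem A, the hypothesis is necessary up to the endpoint in $s$.

**Theorem B.** *For any Banach space $Y$, the following are equivalent, and they imply $(U_2)$.*

*(a) The conclusion of Theorem A holds.*

*(b) Every $v\in L^2(\mu;Y)$ is represented by an element of $L^2(\mu;L(H,Y))$.*

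*(c) There is a constant $C$ such that all difference sequences satisfy*
$$E\sup_{\|y\|\le1}\sum_k\langle d_k,y\rangle^2\le C\,E\Big\|\sum_k d_k\Big\|^2 .$$

Inequality (c) is immediate in UMD$^+$ spaces and in spaces of martingale cotype 2. Theorem A goes beyond both classes. For example, the $\ell^2$-sum of Qiu's iterated lattices $L^2(L^4(L^2(L^4(\cdots))))$ has martingale type 2, but it has neither the Stein property nor cotype 2.

**Theorem C.** *Let $1<p\le2\le q<\infty$ and $1/p-1/q\ge1/2$. There are a separable Banach lattice $Y$ of martingale type $p$ and martingale cotype $q$, and a variable $v\in\mathbb D_{2,1}(Y)$, such that no random operator represents $v$.*

Theorems A and C together give the exact range:

> **(CO) holds in all spaces of martingale type $p$ and martingale cotype $q$ if and only if $1/p-1/q<1/2$.**

The counterexample with $1/p-1/q=1/2$ has $(U_2)$, by Lemma 1 below. So Theorem A is false for $s=2$.

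**Theorem D.** *(CO) fails in every Banach space without nontrivial Rademacher type. In particular, it fails in $\ell^1$, $c_0$ and $C[0,1]$.*

We do not decide whether (CO) alone implies (c), or whether (c) implies $(U_s)$ for some $s>2$.

### 1.4. Method

The norm $\|K_v\|^2$ is a supremum of quadratic variations over the dual unit ball. The maximizing functional depends on the whole path. We observe its values through random binary labels and use $(U_s)$ to bound the information that these labels carry about the future. It follows that halving the mesh of a partition changes the expected supremum by a summable amount.

Several ingredients are borrowed. Symmetrization by tangent copies is standard; see [RST]. The change of measure in Lemma 3 is an instance of the Donsker–Varadhan entropy inequality. Lemma 4 is in the spirit of the estimates of Guédon and Rudelson [GR] for independent vectors. The variation bound in Section 4 follows Lépingle and Pisier–Xu [PX], and the good-$\lambda$ argument is Burkholder's [Bu]. The lattice in Section 5 is a multiscale variant of the idea behind Bourgain's example [Bo].

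## 2. The property $(U_s)$

**Lemma 1.** *A UMD space has $(U_s)$ for all $2\le s<\infty$. A space of martingale type $p$ and martingale cotype $q$ has $(U_s)$ if $1/s=1/p-1/q\in(0,1/2]$.*

*Proof.* Let $Y$ be UMD, and let $(r_k)$ be independent signs, independent of everything else. Apply the UMD inequality to $(\zeta_kd_k)$, then the contraction principle and Hölder's inequality, and finally the UMD inequality to $(d_k)$:
$$\Big\|\sum\zeta_kd_k\Big\|_{L^{4/3}}\le C\Big\|\sum r_k\zeta_kd_k\Big\|_{L^{4/3}}\le C\big\|\max_k|\zeta_k|\big\|_{L^2}\Big\|\sum r_kd_k\Big\|_{L^4}\le C'\big\|\max_k|\zeta_k|\big\|_{L^2}\Big\|\sum d_k\Big\|_{L^4}.$$
This implies $(U_s)$.

In the second case, martingale type and Hölder's inequality give
$$E\Big\|\sum\zeta_kd_k\Big\|\le C\Big(\sum E|\zeta_k|^p\|d_k\|^p\Big)^{1/p}\le C\Big(\sum E|\zeta_k|^s\Big)^{1/s}\Big(\sum E\|d_k\|^q\Big)^{1/q}.$$
Now apply martingale cotype to $(d_k)$. ∎

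If $p=q=2$, then $Y$ also has martingale type $3/2$, so it has $(U_6)$. This proves the assertions about the hypothesis in Theorem A.

**Lemma 2.** *A space with $(U_s)$ has finite martingale cotype.*

*Proof.* It suffices to prove that $Y$ is superreflexive. Suppose it is not. By James's criterion (see [Pi]), for each $n$ there are $x_1,\dots,x_n$ in the unit ball of $Y$ and $y_1,\dots,y_n$ in the unit ball of $Y^*$ with $\langle x_i,y_j\rangle=\frac12 1_{\{i\ge j\}}$.

Take $n=2^{2N}$ and index these vectors by $\omega\in\{-1,1\}^{2N}$ in lexicographic order. Let $\omega$ be uniformly distributed, and put $M_k=E[x_\omega|\omega_1,\dots,\omega_k]$ and $d_k=M_k-M_{k-1}$. Then
$$\langle M_k,y_\omega\rangle=\frac12\Big(2^{k-2N}+\sum_{j>k}2^{k-j}\,\frac{1-\omega_j}{2}\Big).$$
Hence $E[\omega_{k+1}\langle d_k,y_\omega\rangle]=-1/16$ for $1\le k<2N$.

Put $\zeta_k=-\omega_{k+1}$ for odd $k$, and $\zeta_k=0$ for even $k$. Then $(\zeta_kd_k)$ is a difference sequence, so
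$$N/16\le E\Big\|\sum\zeta_kd_k\Big\|\le2C_UN^{1/s}.$$
This is false for large $N$. ∎

## 3. The main estimate

In this section $s>2$, $s'=s/(s-1)<2$, and $X$ is a finite-dimensional normed space. No constant depends on $\dim X$.

Let $\mathcal A_1\subset\dots\subset\mathcal A_{N+1}$ be sub-$\sigma$-algebras of a probability space $(\Omega,\mathcal A,P)$. For $k\le N$, let $\varepsilon_k$ be a uniform sign that is $\mathcal A_{k+1}$-measurable and independent of $\mathcal A_k$.

Consider bounded $X$-valued variables $z_1,\dots,z_N$, with $z_k$ measurable for $\mathcal A_k$. Call $(z_k)$ **$D$-admissible** if
$$E\Big\|\sum\zeta_kz_k\Big\|\le D\Big(\sum E|\zeta_k|^s\Big)^{1/s}$$
for all bounded real $\zeta_k$, defined on any extension of $\Omega$, that satisfy
$$E[\zeta_k\,|\,\mathcal A_k,\zeta_1,\dots,\zeta_{k-1}]=0. \tag{2}$$

In Lemmas 3 and 4, $(z_k)$ is $D$-admissible, $y$ is an *arbitrary* $\mathcal A$-measurable element of the unit ball of $X^*$, and $\xi_k=\langle z_k,y\rangle$. Put $\psi(\theta)=\log(1+e^\theta)$, so that $\psi'(\theta)=e^\theta/(1+e^\theta)$.

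**Lemma 3.** *Let $\lambda>0$, $c\in\mathbb R$ and $\varphi_k=\psi'(\lambda\xi_k-c)$. For $0<\eta\le1/2$,*
$$\Big|E\sum\varepsilon_k\varphi_k\Big|\le2\eta\,E\sum\varphi_k+\eta^{-3}(D\lambda)^{s'}.$$

*Proof.* Put $\theta_k=\lambda\xi_k-c$ and $n=E\sum\varphi_k$. For $l\in\{0,1\}$ let $w(\theta,l)=e^{\theta l-\psi(\theta)}$. These are the Bernoulli weights with mean $\psi'(\theta)$.

Extend $\Omega$ to $\Omega\times\{0,1\}^N$ by adding labels $\ell_1,\dots,\ell_N$. Given $\mathcal A$, they are independent with laws $w(\theta_k,\cdot)$. Define
$$\mathcal G_k=\mathcal A_k\vee\sigma(\ell_1,\dots,\ell_{k-1}),\qquad\hat\theta_k=E[\theta_k|\mathcal G_k],\qquad\zeta_k=\ell_k-E[\ell_k|\mathcal G_k],$$
and
$$L=\prod_k\frac{w(\hat\theta_k,\ell_k)}{w(\theta_k,\ell_k)}.$$
The $\zeta_k$ satisfy (2), and $E|\zeta_k|^s\le E\zeta_k^2\le E\ell_k=E\varphi_k$. Since $\psi$ is convex, $E\psi(\hat\theta_k)\le E\psi(\theta_k)$. Therefore
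$$-E\log L\le\sum E(\theta_k-\hat\theta_k)\ell_k=\sum E\theta_k\zeta_k=\lambda E\Big\langle\sum\zeta_kz_k,y\Big\rangle\le D\lambda n^{1/s}. \tag{3}$$

Fix a sign $\pm$ and put $Z=\prod_k(1\pm\eta\varepsilon_k\ell_k)$. Write $\hat\theta_k=\hat\theta_k(\omega;\ell_1,\dots,\ell_{k-1})$, where the function is $\mathcal A_k$-measurable in $\omega$ for fixed labels. The denominator of $L$ cancels the conditional law of the labels, so
$$E[LZ]=\int_\Omega\sum_{l\in\{0,1\}^N}\prod_{k=1}^N w\big(\hat\theta_k(\omega;l_1,\dots,l_{k-1}),l_k\big)\,(1\pm\eta\varepsilon_kl_k)\,dP(\omega).$$
For fixed $l$, every factor except $1\pm\eta\varepsilon_Nl_N$ is $\mathcal A_N$-measurable. That factor may thus be replaced by $1$. Summing over $l_N$ then removes the last weight. Repeating this for $k=N-1,\dots,1$ gives $E[LZ]=1$.

By Jensen's inequality, $E\log Z\le-E\log L$. Now use (3), the identity $E[\ell_k|\mathcal A]=\varphi_k$, and the bound $\log(1+x)\ge x-x^2$ for $|x|\le1/2$. We obtain
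$$\Big|E\sum\varepsilon_k\varphi_k\Big|\le\eta n+\eta^{-1}D\lambda n^{1/s}.$$
By Young's inequality, the last term is at most $\eta n+(D\lambda\eta^{-1-1/s})^{s'}$. Finally, $(1+1/s)s'=(s+1)/(s-1)\le3$. ∎

**Lemma 4.** *Suppose also that $\|z_k\|\le\rho\le2$ for all $k$. For $0<\eta\le1/2$,*
$$\Big|E\sum\varepsilon_k\xi_k^2\Big|\le\eta\,E\sum\xi_k^2+C_{s,D}\,\eta^{-5}\log^2(eN)\,\rho^{2-s'}.$$

*Proof.* Put $A=\log(eN)$. For $|x|\le\rho$ define
$$\Phi(x)=\int_0^\rho\psi'\Big(\frac A\eta\Big(\frac xt-1\Big)\Big)\,2t\,dt,\qquad\Psi(x)=\Phi(x)+\Phi(-x).$$
The factor $\psi'(\cdots)$ differs from $1_{\{t<x\}}$ by at most $e^{-A}\le1/N$, unless $x_+/(1+\eta)<t<x_+/(1-\eta)$. That interval has $2t\,dt$-measure $4\eta(1-\eta^2)^{-2}x_+^2\le8\eta x_+^2$. Consequently
$$|\Psi(x)-x^2|\le8\eta x^2+2\rho^2/N. \tag{4}$$

Apply Lemma 3 to $y$ and to $-y$, with $\lambda=A/(\eta t)$ and $c=A/\eta$. Integrating in $t$ gives
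$$\Big|E\sum\varepsilon_k\Psi(\xi_k)\Big|\le2\eta\,E\sum\Psi(\xi_k)+4\eta^{-3}(DA/\eta)^{s'}\int_0^\rho t^{1-s'}dt.$$
The integral converges because $s>2$. Combining this with (4),
$$\Big|E\sum\varepsilon_k\xi_k^2\Big|\le18\eta\,E\sum\xi_k^2+4\rho^2+C\eta^{-5}A^2\rho^{2-s'}.$$
Absorb $4\rho^2$ into the last term and replace $\eta$ by $\eta/18$. ∎

For a finite sequence $u=(u_k)$, write $Q_u(y)=\sum_k\langle u_k,y\rangle^2$ and $Q_u^*=\sup_{\|y\|\le1}Q_u(y)$.

**Lemma 5.** *Let $Y$ have $(U_s)$ with $s>2$. Let $a_1,b_1,\dots,a_N,b_N$ be a difference sequence whose terms have norm at most $\rho\le1$ and whose sum has norm at most $1$. For $0<\eta\le1/2$,*
$$E\sup_{\|y\|\le1}\big(Q_a(y)+Q_b(y)\big)\le\Big(\frac{1+\eta}{1-\eta}\Big)^2E\,Q^*_{a+b}+C\eta^{-5}\log^2(eN)\rho^{2-s'},$$
*where $C$ depends only on $s$ and $C_U$.*

*Proof.* Let $X\subset Y$ be a finite-dimensional subspace containing the values. By Hahn–Banach, the suprema may be taken over the unit ball of $X^*$.

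*Step 1: tangent copies.* Realize the law of the sequence recursively. At stage $k$:

1. Draw $a_k$ from its conditional law given $(a_j,b_j)_{j<k}$.
2. Draw $b_k^+$ and $b_k^-$ independently from the conditional law $\nu_k$ of $b_k$ given $(a_j,b_j)_{j<k}$ and $a_k$.
3. Draw an independent sign $\varepsilon_k$, and set $b_k=b_k^{\varepsilon_k}$ and $b_k'=b_k^{-\varepsilon_k}$.

Let $\mathcal A_k$ be generated by everything drawn before $\varepsilon_k$, let $\mathcal A_{N+1}$ be generated by all the draws, and let $\mathcal B=\sigma(a_k,b_k:k\le N)$.

Given the earlier stages and $a_k$, the variables $b_k$ and $b_k'$ are independent with law $\nu_k$. Later draws do not use $b_k'$. So the conditional law of $b_k'$ given $\mathcal B$ is $\nu_k$, and
$$E[b_k'|\mathcal B]=0. \tag{5}$$

*Step 2: admissibility.* Put $c_k=(b_k^++b_k^-)/2$ and $e_k=(b_k^+-b_k^-)/2$. Since $b_k=c_k+\varepsilon_ke_k$, the sequence
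$$a_1,\ c_1,\ \varepsilon_1e_1,\ a_2,\ c_2,\ \varepsilon_2e_2,\ \dots \tag{6}$$
is a difference sequence whose sum has norm at most $1$.

Let $z$ be one of $a,c,e$, and let $(\zeta_k)$ satisfy (2). Then $(\zeta_kz_k)$ is a difference sequence. After inserting zeros, it arises from (6) by multiplying the terms by $0$, $\zeta_k$ or $\varepsilon_k\zeta_k$. By $(U_s)$, each of $a,c,e$ is $C_U$-admissible. Hence $b^\pm=c\pm e$ and $a+b^\pm$ are $3C_U$-admissible. Their terms have norm at most $2\rho$.

*Step 3: comparison.* Let $(z^+,z^-)$ be $(b^+,b^-)$ or $(a+b^+,a+b^-)$. Put $u_k=z_k^{\varepsilon_k}$ and $u_k'=z_k^{-\varepsilon_k}$. Then
$$Q_u(y)-Q_{u'}(y)=\sum\varepsilon_k\big(\langle z_k^+,y\rangle^2-\langle z_k^-,y\rangle^2\big),\qquad Q_u+Q_{u'}=Q_{z^+}+Q_{z^-}.$$
Let $\Delta$ be the error term of Lemma 4 for $D=3C_U$ and the bound $2\rho$. For every random $y$ in the unit ball, that lemma gives
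$$|EQ_u(y)-EQ_{u'}(y)|\le\eta\,\big(EQ_u(y)+EQ_{u'}(y)\big)+2\Delta.$$
With $\kappa=(1+\eta)/(1-\eta)\le3$, it follows that
$$EQ_u(y)\le\kappa EQ_{u'}(y)+4\Delta,\qquad EQ_{u'}(y)\le\kappa EQ_u(y)+4\Delta.$$

If $y$ is $\mathcal B$-measurable, then (5) gives $E[\langle a_k,y\rangle\langle b_k',y\rangle]=0$. For such $y$,
$$\begin{aligned}E\big(Q_a(y)+Q_b(y)\big)&\le\kappa E\big(Q_a(y)+Q_{b'}(y)\big)+4\Delta\\&=\kappa EQ_{a+b'}(y)+4\Delta\\&\le\kappa^2EQ_{a+b}(y)+16\Delta.\end{aligned}$$
Choose $y$ to be the first maximizer of $Q_a+Q_b$ in a finite net of the unit ball of $X^*$. Letting the mesh of the net tend to zero finishes the proof. ∎

## 4. Proofs of Theorems A and B

Consider continuous martingales $(M_t)_{0\le t\le1}$ with $M_0=0$ and values in a finite-dimensional subspace of $Y$. The filtration is arbitrary, subject to the usual conditions. The quadratic variations $[\langle M,y\rangle]_t$ define a continuous increasing process of quadratic forms in $y$. Put
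$$S_t(M)=\sup_{\|y\|\le1}[\langle M,y\rangle]_t^{1/2},\qquad M^*=\sup_t\|M_t\|.$$
The process $S_t=S_t(M)$ is continuous, adapted and increasing. Both theorems pass through the following property of $Y$.

> **(T)** There is a constant $C_0$ such that $P(S_1(M)>x)\le C_0/x$ for all $x\ge1$ and all such $M$ with $M^*\le1$.

**Proposition 6.** *If $Y$ has $(U_s)$ for some $s>2$, then (T) holds.*

*Proof.* By Lemma 2, $Y$ has some martingale cotype $q$. Put $\alpha=q+1$, assume $M^*\le1$, and define
$$V_t=\sup_{0\le t_0<\dots<t_n\le t}\sum_i\|M_{t_i}-M_{t_{i-1}}\|^\alpha .$$

*Step 1: $EV_1\le C$.* Fix $j\ge1$. Let $\sigma_0=0$, and let $\sigma_{i+1}$ be the first time after $\sigma_i$ at which $\|M_t-M_{\sigma_i}\|=2^{-j}$. Let $N_j$ be the number of $i\ge1$ with $\sigma_i\le1$. Martingale cotype, applied to the martingale $(M_{\sigma_i\wedge1})_i$, gives $EN_j\le C2^{jq}$.

If $\|M_t-M_u\|>2^{1-j}$, then $(u,t]$ contains some $\sigma_i$. Sorting the increments of a partition by size, we get $V_1\le\sum_{j\ge1}2^{(2-j)\alpha}N_j$. Hence $EV_1\le C$.

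*Step 2: time change.* The process $V$ is adapted. It is continuous, because $M$ is continuous and has finite $\alpha$-variation [FV, Proposition 5.8]. Also $\|M_t-M_u\|^\alpha\le V_t-V_u$ for $u\le t$.

Fix $B\ge1$ and set $\tau_u=\inf\{t:V_t\ge B^\alpha u\}\wedge1$ for $0\le u\le1$. Then $V_{\tau_u}=\min(B^\alpha u,V_1)$, so
$$\|M_t-M_{\tau_u}\|\le B(u'-u)^{1/\alpha}\qquad(\tau_u\le t\le\tau_{u'}). \tag{7}$$
By optional sampling,
$$d_k^m=B^{-1}\big(M_{\tau_{k2^{-m}}}-M_{\tau_{(k-1)2^{-m}}}\big),\qquad1\le k\le2^m,$$
is a difference sequence. Its terms have norm at most $2^{-m/\alpha}$, and its sum has norm at most $1$.

*Step 3: iteration.* Put $w_m=EQ^*_{d^m}$, so that $w_0\le1$. Apply Lemma 5 to $d^{m+1}$ with $\eta_m=(m+2)^{-2}$:
$$w_{m+1}\le\Big(\frac{1+\eta_m}{1-\eta_m}\Big)^2w_m+C(m+2)^{12}\,2^{-m(2-s')/\alpha}.$$
The product of the multiplicative factors converges, and so does the sum of the additive terms. Thus $\sup_mw_m\le C$, with $C$ depending only on $Y$.

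Fix $y$ with $\|y\|\le1$. By Itô's formula and (7), $B^2Q_{d^m}(y)-[\langle M,y\rangle]_{\tau_1}$ is a stochastic integral against $\langle M,y\rangle$ whose integrand is bounded by $2B2^{-m/\alpha}$. It therefore tends to zero in $L^2$. These are quadratic forms on a fixed finite-dimensional space, so by polarization the supremum of the difference over the unit ball also tends to zero in $L^2$. Hence $ES_{\tau_1}^2\le CB^2$.

On $\{V_1<B^\alpha\}$ we have $\tau_1=1$. Therefore
$$P(S_1>x)\le CB^{-\alpha}+CB^2x^{-2}.$$
Take $B=\sqrt x$. ∎

**Proposition 7.** *Property (T) implies the conclusion of Theorem A.*

*Proof.* Let $M$ be as above, with $M^*\in L^r$. For $\lambda>0$ and $0<\epsilon\le1/2$, put
$$\sigma=\inf\{t:S_t>\lambda\}\wedge1,\qquad\tau=\inf\{t:\|M_t\|\ge\epsilon\lambda\}\wedge1.$$
The event $\{\sigma<1\}=\{S_1>\lambda\}$ is known at time $\sigma$. Conditionally on it,
$$M'_t=(M_{t\wedge\tau}-M_{t\wedge\sigma\wedge\tau})/(2\epsilon\lambda)$$
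is a continuous martingale for the filtration taken at the times $t\vee\sigma$. It starts at zero and is bounded by $1$. On $\{S_1>2\lambda,\ M^*<\epsilon\lambda\}$ we have $S_1(M')>1/(2\epsilon)$. So (T) gives
$$P(S_1>2\lambda,\ M^*<\epsilon\lambda)\le2C_0\epsilon\,P(S_1>\lambda).$$
Integrating against $r\lambda^{r-1}d\lambda$ yields
$$2^{-r}ES_1^r\le2C_0\epsilon\,ES_1^r+\epsilon^{-r}E(M^*)^r.$$
Here $ES_1^r<\infty$, by the scalar Burkholder–Davis–Gundy inequality and finite dimensionality. Choosing $\epsilon$ small and using Doob's inequality, we obtain
$$\|S_1(M)\|_{L^r}\le C_{r,Y}\|M_1\|_{L^r}. \tag{8}$$

A finite sum $v=\sum f_ix_i$, with $f_i\in L^r(\mu)$ and $x_i\in Y$, is represented by the finite-rank operator $K_v=\sum Rf_i\otimes x_i$. With $M_t=E[v|\mathcal F_t]-Ev$,
$$\|K_v\|=\sup_{\|y\|\le1}|R\langle v,y\rangle|_H=S_1(M).$$
By (8), the linear map $v\mapsto K_v$ extends from this dense subspace to $L^r(\mu;Y)$, with the stated bound. The extension takes values in $L^r$ of the compact operators. Identity (1) passes to the limit because $R$ is bounded. The remaining assertions follow from (1), as explained in Section 1.1. ∎

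Lemma 1 and Propositions 6 and 7 prove Theorem A.

From now on, a **slot** is a subspace $(\pi_t-\pi_u)H$ with $u<t$. Slots are infinite-dimensional. *Consecutive* slots correspond to consecutive time intervals.

**Proof of Theorem B.** The implication (a) ⇒ (b) is trivial.

*(c) ⇒ (a).* Let $M^*\le1$. Apply (c) to the increments of $M$ along deterministic partitions whose mesh tends to zero. Fatou's lemma gives $ES_1(M)^2\le C$. Thus (T) holds, and Proposition 7 applies.

*(c) ⇒ $(U_2)$.* Use the pointwise bound $\|\sum\zeta_kd_k\|\le(\sum\zeta_k^2)^{1/2}(Q_d^*)^{1/2}$ and the Cauchy–Schwarz inequality.

*(b) ⇒ (c).* By (1), the map $v\mapsto K_v$ has closed graph. So $\|K_v\|_{L^2}\le C\|v\|_{L^2}$.

Any difference sequence can be realized in law as $d_k=f_k(g_1,\dots,g_k)$, $k\le N$. Here the $g_k$ are independent standard Gaussians, and each $f_k$ is bounded, Borel, and centered in its last variable.

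Choose unit vectors in $3N$ consecutive slots, and call their divergences $g_1^+,g_1^-,\gamma_1,g_2^+,g_2^-,\gamma_2,\dots$ in this order. Put $\varepsilon_k=\operatorname{sgn}\gamma_k$, $g_k=g_k^{\varepsilon_k}$, $v=\sum d_k$, and
$$e_k=\tfrac12\big(f_k(g_1,\dots,g_{k-1},g_k^+)-f_k(g_1,\dots,g_{k-1},g_k^-)\big).$$
During the slot of $\gamma_k$, the increments of $E[v|\mathcal F_t]$ are $e_k$ times those of $E[\varepsilon_k|\mathcal F_t]$. Let $T_k$ be the total quadratic variation of the latter martingale. Then
$$\|K_v\|^2\ge\sup_{\|y\|\le1}\sum T_k\langle e_k,y\rangle^2.$$

The pairs $(\varepsilon_k,T_k)$ are independent of each other and of all the $g_j^\pm$. Moreover $ET_k=1$, and $(\varepsilon_k,T_k)$ has the same law as $(-\varepsilon_k,T_k)$. So $T_k$ has conditional mean $1$ given all the $g_j^\pm$ and $\varepsilon_j$. Jensen's inequality gives $EQ_e^*\le E\|K_v\|^2$.

Finally, $d_k=E[2\varepsilon_ke_k|g_1,\dots,g_N]$. A second application of Jensen's inequality gives
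$$EQ_d^*\le4EQ_e^*\le4C^2E\|v\|^2.\qquad∎$$

## 5. Proof of Theorem C

Martingale type passes to smaller exponents. Increasing $p$ if necessary, we may therefore assume
$$1/p=1/q+1/2,\qquad1<p<2<q.$$

A lattice satisfies an *upper $p$-estimate* and a *lower $q$-estimate* if all finite families of disjoint vectors satisfy
$$C^{-1}\Big(\sum\|x_l\|^q\Big)^{1/q}\le\Big\|\sum x_l\Big\|\le C\Big(\sum\|x_l\|^p\Big)^{1/p}.$$
For $1<p<2<q<\infty$, such a lattice has an equivalent norm with modulus of smoothness of power type $p$, and an equivalent norm with modulus of convexity of power type $q$ [LT, Theorem 1.f.10]. It therefore has martingale type $p$ and martingale cotype $q$ [Pi].

### 5.1. The lattice

Fix $n$. Let $\mathcal D$ be the set of dyadic intervals $(a,b]\subset(0,1]$ of lengths $2^{-1},\dots,2^{-n}$, so that $\sum_{I\in\mathcal D}|I|=n$. Write $J\prec I$ if $J$ lies entirely to the left of $I$.

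For $\omega\in\{-1,1\}^{\mathcal D}$, put $\omega^I=(\omega_J)_{J\prec I}$. Let $\Gamma$ be the set of all triples $i=(I,\omega^I,\pm1)$, and give such a triple the weight $|i|=|I|$. Define
$$\mathsf P(\omega)=\{(I,\omega^I,\omega_I):I\in\mathcal D\},\qquad\mathsf A(\omega)=\{(I,\omega^I,-\omega_I):I\in\mathcal D\}.$$

*The set $\mathsf P(\tilde\omega)\cap\mathsf A(\omega)$ contains at most one element of each weight.* Indeed, two distinct intervals of equal length satisfy, say, $J\prec I$. A common element over $J$ forces $\tilde\omega_J=-\omega_J$. A common element over $I$ forces $\tilde\omega_J=\omega_J$.

With $p'=p/(p-1)$, define two lattice norms on $\mathbb R^\Gamma$:
$$|x|_0=\max_\omega\ \max_{\emptyset\ne A\subset\mathsf A(\omega)}\frac{\sum_{i\in A}|i|^{1/p'}|x_i|}{\big(\sum_{i\in A}|i|\big)^{1/p'}},\qquad\|x\|=\max_{\Gamma=\bigsqcup_j\Gamma_j}\Big(\sum_j|1_{\Gamma_j}x|_0^q\Big)^{1/q}.$$
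Let $X_n=(\mathbb R^\Gamma,\|\cdot\|)$, with coordinate vectors $\mathbf e_i$.

By Hölder's inequality, $|\cdot|_0$ satisfies an upper $p$-estimate with constant $1$. By Minkowski's inequality in $\ell^{q/p}$, so does $\|\cdot\|$. Combining partitions of disjoint supports shows that $\|\cdot\|$ satisfies a lower $q$-estimate with constant $1$.

Suppose $x$ is supported on some $\mathsf P(\tilde\omega)$. Then each numerator in the definition of $|x|_0$ has at most one nonzero term of each dyadic weight. Summing a geometric series gives $|x|_0\le C_p\max_i|x_i|$, where $C_p=(1-2^{-1/p'})^{-1}$. Applying this to each piece of a partition, we get, for all $\omega$ and all scalars $c_I$,
$$\Big\|\sum_Ic_I\,\mathbf e_{(I,\omega^I,\omega_I)}\Big\|\le C_p\Big(\sum_I|c_I|^q\Big)^{1/q}. \tag{9}$$
On the other hand, the choice $A=\mathsf A(\omega)$ gives
$$\Big\|\sum_I|I|^{1/p}\,\frac{\mathbf e_{(I,\omega^I,1)}+\mathbf e_{(I,\omega^I,-1)}}2\Big\|\ge\frac12n^{1/p}. \tag{10}$$

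Let $Y$ be the $\ell^2$-sum of countably many copies of each $X_n$. Since $p\le2\le q$, Minkowski's inequality shows that $Y$ satisfies the same upper and lower estimates. So $Y$ has martingale type $p$ and martingale cotype $q$.

### 5.2. Two facts about $\Pi$

First, $\Pi$ commutes with each $\pi_t$, because $\pi_t$ is self-adjoint and preserves adaptedness.

Second, let $b\in(\pi_t-\pi_u)H$, and let $F\in L^2(\mu)$ satisfy $E[F|\mathcal F_t]=E[F|\mathcal F_u]$. Then
$$\Pi(Fb)=E[F|\mathcal F_u]\,b. \tag{11}$$
Indeed, the right side is adapted. Its difference from $Fb$ is orthogonal to every adapted $z$, because $(z,b)$ is $\mathcal F_t$-measurable.

### 5.3. The random variable

For $x\in[-1,1]^{\mathcal D}$, put
$$f_I(x)=\sum_\omega\Big(\prod_{J\in\mathcal D}\frac{1+x_J\omega_J}2\Big)\mathbf e_{(I,\omega^I,\omega_I)}.$$
This function depends only on $x_I$ and $(x_J)_{J\prec I}$, and it is affine in $x_I$. Let $f_I^0(x)$ be its value when $x_I$ is replaced by $0$. By (9) and convexity,
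$$\Big\|\sum_Ic_If_I(x)\Big\|\le C_p\Big(\sum_I|c_I|^q\Big)^{1/q}. \tag{12}$$

Let $m$ be a large integer, and take $2^{n+1}$ consecutive slots. For $1\le k\le2^n$:

- in slot $2k-1$, choose a unit vector $b_k$;
- in slot $2k$, choose orthonormal vectors $h_{I,j}$, where $1\le j\le m$ and $I$ ranges over the intervals of $\mathcal D$ with right endpoint $k2^{-n}$.

Define the unit vectors
$$u_I=(2^n|I|)^{-1/2}\sum_{k:\,k2^{-n}\in I}b_k,\qquad h=2^{-n/2}\sum_kb_k.$$
They satisfy $(u_I,h)=|I|^{1/2}$.

Let $\chi:\mathbb R\to[-1,1]$ be smooth, odd, and equal to $\pm1$ outside a small interval. Put $x_I^j=\chi(\delta h_{I,j})$. Choose the interval, depending only on $n$, so small that each of the independent events $G_j=\{x^j\in\{-1,1\}^{\mathcal D}\}$ has probability at least $1/2$. Using $m$ of the copies of $X_n$ in $Y$, define
$$v^j=\sum_I|I|^{1/q}\,\delta(u_I)\,f_I(x^j),\qquad v_n=m^{-1/2}(v^1,\dots,v^m).$$
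This is a smooth cylindrical variable with finite-dimensional range. It and its gradient have at most linear growth, so $v_n\in\mathbb D_{2,1}(Y)$.

*Upper bound.* By (12), $E\|v^j\|^q\le Cn$. Thus $\|v_n\|_{L^2}\le Cn^{1/q}$.

The gradient of $v_n$ has two parts. The part obtained by differentiating the factors $\delta(u_I)$ has operator norm at most $C_pn^{1/q}$, again by (12). Differentiating the factors $f_I(x^j)$ in a direction $g\in H$ contributes to $v^j$ a vector of norm at most
$$L_n\max_I|\delta u_I|\,\Big(\sum_I(h_{I,j},g)^2\Big)^{1/2},$$
where $L_n$ does not depend on $m$. The $h_{I,j}$ are orthonormal, so this second part of $\nabla v_n$ has operator norm at most $m^{-1/2}L_n\max_I|\delta u_I|$. For large $m$ we conclude that
$$\|v_n\|_{\mathbb D_{2,1}(Y)}\le Cn^{1/q}, \tag{13}$$
with $C$ independent of $n$.

*Lower bound.* We compute $K_{v^j}h=(\boldsymbol\Pi\nabla v^j)h$ coordinatewise. The gradient terms along the $h_{I,j}$ remain in the even slots after projection, so they vanish on $h$.

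Suppose $k2^{-n}\in I$. The variables $x_J^j$ with $J\prec I$ are determined before slot $2k-1$. The centered variable $x_I^j$ is independent of everything up to the end of that slot. So the conditional expectation of $f_I(x^j)$ equals $f_I^0(x^j)$ at both ends of the slot. By (11),
$$K_{v^j}h=\sum_I|I|^{1/q}(u_I,h)f_I^0(x^j)=\sum_I|I|^{1/p}f_I^0(x^j).$$
On $G_j$, this has norm at least $n^{1/p}/2$, by (10). For large $m$, with probability at least $1-1/n$, at least $m/4$ of the events $G_j$ occur. Hence
$$P\big(\|K_{v_n}\|\ge n^{1/p}/4\big)\ge1-1/n. \tag{14}$$
Fix $m=m(n)$ so that both (13) and (14) hold.

*Conclusion.* Put $n_i=16^i$ and
$$v=\sum_{i\ge1}2^{-i}n_i^{-1/q}v_{n_i}.$$
By (13), the series converges in $\mathbb D_{2,1}(Y)$.

Suppose that $K$ represents $v$. Compose $K$ with the contractive projection onto the copies of $X_{n_i}$. The result represents the $i$-th summand. By uniqueness and (14),
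$$\|K\|\ge2^{-i}n_i^{1/2}/4=2^{i-2}$$
with probability at least $1-16^{-i}$. This holds for every $i$, so $\|K\|=\infty$ almost surely, a contradiction. ∎

## 6. Proof of Theorem D

A space without nontrivial type contains the spaces $\ell^1_d$ uniformly, by Pisier's theorem (see [Pi]). If it satisfied (CO), the closed graph theorem would give
$$\|K_v\|_{L^2}\le C\|v\|_{\mathbb D_{2,1}(\ell^1_d)} \tag{15}$$
with $C$ independent of $d$. We show that (15) is false.

Choose unit vectors $b_1,\dots,b_{Nm}$ in consecutive slots, and let $g_j=\delta b_j$. Put
$$\nu(x)=\Big(\frac{1+\sin x}2,\frac{1-\sin x}2\Big),\qquad v=\nu(g_1)\otimes\dots\otimes\nu(g_{Nm})\in\ell^1\big(\{-1,1\}^{Nm}\big).$$
Then $v$ is a product probability vector, so $\|v\|_1=1$.

Almost surely, the logarithmic derivative of $v$ in $g_j$ is the function $\omega\mapsto\omega_j\cos g_j/(1+\omega_j\sin g_j)$. Under the probability vector $v$, these functions are independent and centered, with variance $1$. The Cauchy–Schwarz inequality gives $\|(\nabla v)h\|_1\le|h|_H$. So the right side of (15) is at most $2C$.

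We have $v-Ev=\sum_j\sin(g_j)z_j$, where
$$z_j=\nu(g_1)\otimes\dots\otimes\nu(g_{j-1})\otimes(\tfrac12,-\tfrac12)\otimes\nu(0)\otimes\dots\otimes\nu(0).$$
The vector $z_j$ is known at the start of slot $j$, and $\|z_j\|_1=1$. Hence $K_vb_j=c_jz_j$, with $c_j=(R\sin g_j,b_j)$. Here $Ec_j=E[g_j\sin g_j]=e^{-1/2}$ and $Ec_j^2\le1$.

For $i<j$, with products taken coordinatewise,
$$\big\||z_iz_j|^{1/2}\big\|_1=\prod_{i\le l<j}\beta(g_l),\qquad\beta(x)=\tfrac12\big(\sqrt{1+\sin x}+\sqrt{1-\sin x}\big).$$
This random variable has $L^2$-norm $\vartheta^{j-i}$, where $\vartheta=\|\beta(g_1)\|_{L^2}<1$.

Real numbers satisfy
$$\Big|\sum t_k\Big|\ge\sum|t_k|-2\sum_{k<l}|t_kt_l|^{1/2},$$
as one sees by isolating a term of largest modulus. Apply this coordinatewise to the vectors $c_{km}z_{km}$, $1\le k\le N$. Taking expectations and using the Cauchy–Schwarz inequality,
$$\sqrt N\,E\|K_v\|\ge E\Big\|\sum_{k=1}^NK_vb_{km}\Big\|_1\ge Ne^{-1/2}-N^2\vartheta^m.$$
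Letting $m\to\infty$ and then $N\to\infty$ contradicts (15). ∎
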